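# Joint fluctuations of outliers for arbitrary polynomials in Wigner and deterministic matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint fluctuations of the outliers, and of their spectral projections, for an arbitrary noncommutative polynomial in several real or complex Wigner or i.i.d. matrices and several spiked deterministic matrices. The entries need only four moments. The deterministic matrices need not be diagonal, commute or converge. The outliers may have any multiplicities and spacings, and the polynomial need not be self-adjoint.

## 1. Introduction

**Known results.** The limiting positions of outliers of polynomials in random matrices were studied in [BBC], and for non-Hermitian polynomials in i.i.d. matrices in [BBCC]. To our knowledge, the best result on their fluctuations for a general polynomial is Capitaine's theorem [C]. It shows that the rescaled outlier converges in law to a multiple of one matrix entry plus an independent Gaussian variable. Its scope is described in the table below.

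More is known for special models.

- Finite-rank additive deformations of Wigner matrices are treated in [CDF, PRS, RS]. Knowles and Yin [KY] obtain the joint law of all their outliers, even close to the edge, for subexponential entries.
- Other additive models are treated in [CP, CD], and with variance profiles in [BCH, GHLZ].
- Non-Hermitian additive models, including the effect of Jordan blocks, are treated in [BR, R, BCR].
- Polynomials in Haar unitary and finite-rank matrices are treated in [CFHLS].

**What is new.** Our main result is Theorem 2.

| | Main theorem of [C] | Theorem 2 |
|---|---|---|
| Polynomial | self-adjoint, two variables | arbitrary |
| Random matrices | one complex Wigner matrix | several; real or complex; Wigner or i.i.d. |
| Entries | Poincaré inequality | four moments, two on the diagonal |
| Deterministic matrices | one, strongly convergent, diagonal (unless the Wigner matrix is GUE) | several, of bounded norm |
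| Spikes | one, simple | arbitrary, of bounded rank and norm |
| Conclusion | law of one simple outlier | joint law of outliers and spectral projections, with any multiplicities |

The moment assumptions are the Bai–Yin conditions, which are necessary for a Wigner matrix to stay almost surely bounded. As in [C], the outliers stay at a positive distance from the bulk. We do not treat the near-critical regime of [KY], or general variance profiles.

Theorem 2 follows from a limit theorem for resolvents, Theorem 1. We use several known ideas: linearization [HT, A], the stability argument of [HT], a differential equation for characteristic functions as in [LP], and reduction to a finite determinant [BN]. The operator $\mathbf P^\sharp$ below is in the spirit of [S, CDG].

**Conventions.** Put $\nu=N^{-1/2}$. "Bounded" means uniformly in large $N$, and "w.h.p." means with probability tending to one. We write $|\cdot|$ for the Euclidean norm of a vector or a matrix of fixed size, and $\|\cdot\|$ for the operator norm. For tight sequences of random vectors, $Y_N\approx Y_N'$ means that the Lévy–Prokhorov distance between their laws tends to zero. Equivalently, the difference of their characteristic functions tends to zero pointwise.

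## 2. Results

### 2.1. Wigner tuples

A *Wigner tuple* consists of Hermitian $N\times N$ matrices $X_s=\nu(\xi^s_{ij})$, $1\le s\le k$, with the following properties.

- The vectors $\xi_{ij}=(\xi_{ij}^s)_s$, $i\le j$, are independent and centred, and their laws do not depend on $N$.
- The $\xi_{ii}$ are identically distributed, with $\mathbb E|\xi_{11}|^2<\infty$.
- The $\xi_{ij}$, $i<j$, are identically distributed, with $\mathbb E|\xi_{12}|^4<\infty$. The vectors $\Re\xi_{12}$ and $\Im\xi_{12}$ are uncorrelated.

Thus the matrices
$$c_{st}=\mathbb E\,\xi_{12}^s\xi_{21}^t,\qquad \tau_{st}=\mathbb E\,\xi_{12}^s\xi_{12}^t$$
are real and symmetric, and $-c\le\tau\le c$.

The $X_s$ may be dependent. For instance, $(X,X^T)$ is a Wigner tuple whenever $X$ is. If $\sqrt N\,Y$ has centred i.i.d. entries with four moments, then $\big(\frac{Y+Y^*}2,\frac{Y-Y^*}{2\mathrm i}\big)$ is a Wigner tuple, because $\xi_{12}$ and $\overline{\xi_{12}}$ have the same law.

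Let $(\mathcal A,\phi)$ be the tracial von Neumann free product of $M_N(\mathbb C)$ and two semicircular families $(\mathbf a_s)$ and $(\mathbf b_s)$, whose covariances are those of $\Re\xi_{12}$ and $\Im\xi_{12}$. Put $\mathbf X_s=\mathbf a_s+\mathbf b_s$. This is a semicircular family of covariance $c$, free from $M_N$.

Let $\mathsf E:\mathcal A\to M_N$ be the trace-preserving conditional expectation. Let $\top$ be the trace-preserving anti-automorphism of $\mathcal A$ that transposes $M_N$, fixes $\mathbf a_s$, and sends $\mathbf b_s$ to $-\mathbf b_s$. It exists because it exists on each free factor.

### 2.2. Resolvents

A *pencil* is a matrix
$$H=K-W,\qquad W=\sum_s\alpha_s\otimes X_s,$$
where the $\alpha_s\in M_m$ are fixed and $K\in M_m\otimes M_N$ is deterministic. Replacing $X$ by $\mathbf X$ defines $\mathbf H$ and $\mathbf W$. The pencil is *regular* if $K$ and $\mathbf H^{-1}$ are bounded. Write
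$$G=H^{-1},\qquad \mathbf G=\mathbf H^{-1},\qquad M=\mathsf E\,\mathbf G .$$
We shall see that $G$ exists w.h.p.

We view elements of $M_m\otimes M_N$ as $N\times N$ arrays of $m\times m$ blocks, and split vectors into $N$ blocks accordingly. The blocks of $W$ are $\nu w_{ij}$, where $w_{ij}=\sum_s\xi^s_{ij}\alpha_s$. For $i\ne j$ put
$$\eta(a)=\mathbb E\,w_{ij}aw_{ji},\qquad \tilde\eta(a)=\mathbb E\,w_{ij}aw_{ij},\qquad \kappa_{ij}(a,a')=\mathbb E\,w_{ij}aw_{ji}a'w_{ij}.$$
The first two maps do not depend on $(i,j)$. Also put
$$\langle B\rangle=\frac1N\sum_iB_{ii},\qquad \mathcal S[B]=\eta(\langle B\rangle)\otimes I_N .$$

A *triple* $(H,u,v)$ consists of a regular pencil, a bounded deterministic row vector $u$, and a bounded deterministic column vector $v$. Set $p=uM$, $q=Mv$, and
$$F=\sqrt N\,u(G-M)v .$$
We compare $F$ with
$$\widehat F=L+Q+b+Z, \tag{2.1}$$
where
$$L=\sum_{i,j}p_iw_{ij}q_j,\qquad Q=\nu\sum_{i\ne j}p_i\big(w_{ij}M_{jj}w_{ji}-\eta(M_{jj})\big)q_i,$$
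$$b=\nu^2\sum_{i\ne j}p_i\,\kappa_{ij}(M_{jj},M_{ii})\,q_j .$$

To define the Gaussian variable $Z$, regard $\mathbf G$ as an $m\times m$ matrix over $\mathcal A$ and form the $\mathcal A$-valued arrays
$$\mathbf h_{ij}^{st}=p_i\alpha_s\mathbf G\alpha_tq_j,\qquad \mathbf d_{ij}^{st}=\delta_{ij}\operatorname{diag}(\mathsf E\,\mathbf h_{ii}^{st}).$$
Here $\operatorname{diag}$ keeps the diagonal part of an $N\times N$ matrix. On arrays of this shape, define the symmetric bilinear form
$$\mathcal V(\mathbf h,\mathbf k)=\sum_{i,j}\sum_{s,t,s',t'}\Big[c_{st'}c_{ts'}\,\phi\big(\mathbf h_{ij}^{st}\mathbf k_{ji}^{s't'}\big)+\tau_{ss'}\tau_{tt'}\,\phi\big((\mathbf h_{ij}^{st})^\top\mathbf k_{ij}^{s't'}\big)\Big]. \tag{2.2}$$

Put $(\mathbf h^\dagger)^{st}_{ij}=(\mathbf h^{ts}_{ji})^*$. The form $\mathcal V$ is real and nonnegative on the real space $\{\mathbf h=\mathbf h^\dagger\}$. Indeed, a real change of the upper indices reduces to $c=I$ and $\tau$ diagonal with entries in $[-1,1]$. The first sum is then $\sum\phi(\mathbf h^{st}_{ij}(\mathbf h^{st}_{ij})^*)$. The second is real, and is dominated by the first by Cauchy–Schwarz.

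Let $\zeta$ be the centred real Gaussian linear process on this space with covariance $\mathcal V$, independent of $X$. Extend it complex-linearly, and set
$$Z=\zeta(\mathbf h-\mathbf d).$$
The same process $\zeta$ is used for all triples.

**Theorem 1.** *For any finite collection of triples in a Wigner tuple, the vectors $(F_1,\dots,F_n)$ and $(\widehat F_1,\dots,\widehat F_n)$ are tight, and*
$$(F_1,\dots,F_n)\approx(\widehat F_1,\dots,\widehat F_n).$$

### 2.3. Outliers

Let $A=(A_l)$ and $S=(S_l)$ be finite families of bounded deterministic Hermitian matrices, with the $S_l$ of bounded rank. Non-Hermitian matrices are included by taking real and imaginary parts. For a fixed noncommutative polynomial $P$, we study
$$P_N=P(X,A+S).$$

**The deterministic model.** Let $\mathcal A$ act by left multiplication on $\mathcal H=L^2(\mathcal A,\phi)E_{11}$, with inner product $N\phi(a^*a')$. The map $\iota v=ve_1^*$ is an isometry from $\mathbb C^N$ into $\mathcal H$, and $\iota^*a\iota=\mathsf Ea$. Define
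$$\mathbf P=P(\mathbf X,A),\qquad \mathbf P^\sharp=P(\mathbf X,A+\iota S\iota^*).$$
The operator $\mathbf P^\sharp$ is a finite-rank perturbation of $\mathbf P$. Its discrete eigenvalues will be the deterministic positions of the outliers.

Fix an open disc $\mathbb D\subset\mathbb C$. Our hypothesis is:

**(H)** $(z-\mathbf P)^{-1}$ is bounded on $\overline{\mathbb D}$, and $(z-\mathbf P^\sharp)^{-1}$ is bounded on $\partial\mathbb D$.

For self-adjoint $P$, this says that $\overline{\mathbb D}$ stays away from the spectrum of $\mathbf P$ and that no deterministic outlier approaches $\partial\mathbb D$.

Write $\oint$ for $\frac1{2\pi\mathrm i}\int_{\partial\mathbb D}dz$. Let $\mathbf\Pi=\oint(z-\mathbf P^\sharp)^{-1}$, and let $r$ be its rank. We show below that $r$ is bounded, so by splitting into subsequences we may take it constant. Choose an isometry $\psi$ from $\mathbb C^r$ onto the range of $\mathbf\Pi$, and put $J=\psi^*\mathbf P^\sharp\psi$.

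**Linearization.** By [A], or [MS, Ch. 10], there is a matrix polynomial of degree one
$$\mathcal L(X,Y)=\alpha_0\otimes1+\sum_s\alpha_s\otimes X_s+\sum_l\beta_l\otimes Y_l=\begin{pmatrix}0&\mathcal L_{12}\\ \mathcal L_{21}&\mathcal L_{22}\end{pmatrix}$$
such that $\mathcal L_{22}$ has a polynomial inverse and $P=-\mathcal L_{12}\mathcal L_{22}^{-1}\mathcal L_{21}$. We choose it self-adjoint when $P$ is. By the Schur complement formula, $ze_{11}-\mathcal L$ is invertible exactly when $z-P$ is, and
$$(ze_{11}-\mathcal L)^{-1}=\mathsf r\,(z-P)^{-1}\mathsf l-(0\oplus\mathcal L_{22}^{-1}), \tag{2.3}$$
where
$$\mathsf r=\begin{pmatrix}1\\-\mathcal L_{22}^{-1}\mathcal L_{21}\end{pmatrix},\qquad \mathsf l=\begin{pmatrix}1&-\mathcal L_{12}\mathcal L_{22}^{-1}\end{pmatrix}.$$

Hence $H(z)=ze_{11}-\mathcal L(X,A)$ is regular on $\overline{\mathbb D}$. Put $\mathcal F(z)=\sqrt N(G(z)-M(z))$. Let $\widehat{\mathcal F}(z)$ be the random matrix whose bilinear forms are given by (2.1). Finally put
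$$\Delta=\sum_l\beta_l\otimes S_l,\qquad \mathcal T(z)=M(z)^{-1}-\Delta,\qquad M^\sharp=\mathcal T^{-1},$$
$$\mathsf q=\iota^*\mathsf r\psi,\qquad \mathsf p=\psi^*\mathbf\Pi\,\mathsf l\,\iota .$$
Here $\mathsf r,\mathsf l$ are evaluated at $(\mathbf X,A+\iota S\iota^*)$, and $\iota$ acts componentwise. The matrices $\mathsf q$ and $\mathsf p$ have sizes $mN\times r$ and $r\times mN$.

**Theorem 2.** *Assume (H).*

**(a)** *W.h.p. $P_N$ has exactly $r$ eigenvalues in $\mathbb D$, counted with algebraic multiplicity. They are the eigenvalues of an $r\times r$ matrix*
$$\widehat J=J+\nu\mathcal Z+O_{\mathbb P}(N^{-1}),\qquad \mathcal Z=\oint\mathsf p\Delta\mathcal F(z)\Delta\mathsf q\,(z-J)^{-1}.$$

**(b)** *Suppose $P$ is self-adjoint. Choose $\psi$ so that $J=\operatorname{diag}(\rho_1,\dots,\rho_r)$, and let $q^{(a)}$ be the columns of $\mathsf q$. Up to $O_{\mathbb P}(N^{-1})$, the ordered eigenvalues of $P_N$ in $\mathbb D$ equal those of the Hermitian matrix $J+\nu\mathcal Z'$, where*
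$$\mathcal Z'_{aa'}=\tfrac12\,q^{(a)*}\Delta\big(\mathcal F(\rho_a)+\mathcal F(\rho_{a'})\big)\Delta q^{(a')}.$$
*The $\rho_a$ are the zeros of $\det\mathcal T$ in $\mathbb D$. The vectors $q^{(a)}$ with $\rho_a=\rho$ form a basis of $\ker\mathcal T(\rho)$, orthonormal for the form $\mathcal T'(\rho)$.*

**(c)** *Let $\Pi_N=\oint(z-P_N)^{-1}$. For bounded deterministic row and column vectors $u,v$ of length $N$,*
$$\sqrt N\,u(\Pi_N-\iota^*\mathbf\Pi\iota)v=\oint u(1+M^\sharp\Delta)\,\mathcal F\,(1+\Delta M^\sharp)v+O_{\mathbb P}(\nu).$$
*On the right, $u,v$ stand for $e_1^T\otimes u$ and $e_1\otimes v$.*

**(d)** *The matrices $\mathcal Z,\mathcal Z'$ and the integrals in (c) are tight. They are jointly $\approx$ the same expressions with $\widehat{\mathcal F}$ in place of $\mathcal F$. This holds jointly for finitely many polynomials, discs and vectors.*

No separation between the $\rho_a$ is assumed.

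### 2.4. Consequences

**The source of non-Gaussian behaviour.** In (2.1), let $I=\{i:|p_i|+|q_i|>N^{-1/4}\}$, so that $|I|=O(\sqrt N)$. The part of $Q$ indexed by $I\times I$ has variance $O(|I|/N)$. The terms of $L+Q$ outside $I\times I$ satisfy Lindeberg's condition. Thus $F$ is asymptotically distributed as
$$b+\sum_{i,j\in I}p_iw_{ij}q_j+\text{an independent centred Gaussian variable}.$$
If $\max_i(|p_i|+|q_i|)\to0$, then $Q\to0$ and $F$ is asymptotically Gaussian. Beyond $c$ and $\tau$, the entry law then matters only through the third-moment shift $b$.

**Jordan blocks.** Suppose $J$ has a single eigenvalue $\rho$. By (a), coefficientwise in $t$,
$$\det(\rho+\nu^{1/r}t-\widehat J)=\nu\big(t^r-\operatorname{Tr}[(J-\rho)^{r-1}\mathcal Z]+o_{\mathbb P}(1)\big).$$
So the rescaled outliers $N^{1/(2r)}(\lambda_a-\rho)$ are asymptotically the $r$-th roots of this trace.

**Capitaine's model with a non-diagonal matrix.** Let $P$ be self-adjoint, and take one Wigner matrix with $c=1$. Let $A+S$ have a simple spike $\theta$ with unit eigenvector $f$, and let $A$ be obtained by replacing $\theta$ with a bulk eigenvalue. Put $\omega(z)=ze_{11}-\alpha_0-\alpha\langle M(z)\rangle\alpha$.

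For a simple outlier, (b) gives $q=\chi\otimes f$, where $(\omega(\rho)-\theta\beta)\chi=0$ and $\chi^*\omega'(\rho)\chi=1$. Set $\mathbf g=\chi^*\alpha\mathbf G\alpha\chi$ and $d_j=(\mathsf E\mathbf g)_{jj}$. Then
$$\begin{aligned}\sqrt N(\lambda-\rho)\approx{}&\chi^*\alpha\chi\sum_{i,j}\bar f_i\xi_{ij}f_j+\nu\sum_{i\ne j}|f_i|^2d_j(|\xi_{ij}|^2-1)\\&+\nu^2\sum_{i\ne j}\bar f_if_j\,\mathbb E\big[|\xi_{ij}|^2\xi_{ij}\big]\,\chi^*\alpha M_{jj}\alpha M_{ii}\alpha\chi+Z,\end{aligned}$$
$$\operatorname{Var}Z=\phi(\mathbf g^2)+\tau^2|f^Tf|^2\phi(\mathbf g^\top\mathbf g)-(1+\tau^2)\sum_i|f_i|^4\cdot\frac1N\sum_jd_j^2 .$$
The fourth moment is weighted by $N^{-1}\sum_jd_j^2$. This depends on the eigenvectors of the whole matrix $A$, and not only on its spectrum.

For diagonal $A$, $f=e_1$ and $\tau=0$, we get $\chi^*\alpha\chi\,\xi_{11}$ plus an independent Gaussian variable of variance
$$\phi(\mathbf g^2)+(\mathbb E|\xi_{12}|^4-2)\,\frac1N\sum_jd_j^2 .$$
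This is the law found in [C], since $\chi\chi^*\to\mathbf C_m/C_\rho^{(1)}$ in the notation there.

## 3. A priori estimates

We use three published results.

**(F1) Bai–Yin theorem** [BS, Ch. 5]. For a Wigner tuple, $\|X_s\|\to2\sqrt{c_{ss}}$ in probability.

**(F2) Dyson equation** [HRS], [MS, Ch. 9–10]. Let $\mathbf Y$ be a centred matrix-valued semicircular element with covariance map $\mathcal C$. If $\Im\Lambda>0$, the conditional expectation of $(\Lambda-\mathbf Y)^{-1}$ is the unique $B$ with $\Im B<0$ and $B^{-1}=\Lambda-\mathcal C[B]$. For Hermitian $\alpha_s$, this applies to $\mathbf W$ over $M_m\otimes M_N$, with $\mathcal C=\mathcal S$.

**(F3) Spectral inclusion** [BBH, Thm 2.1], [BH, Thm 2.6]. Let $K$ be a deterministic Hermitian $n\times n$ matrix, and let $W$ be a sum of independent centred Hermitian matrices of norm $O(n^{-1/2})$. Suppose that $\|\mathbb EW^2\|=O(1)$ and that the covariance matrix of the entries of $W$ has norm $O(1/n)$. Then w.h.p. the spectrum of $K-W$ lies within $o(1)$ of that of $K-W_{\rm free}$. Here $W_{\rm free}$ is the $M_n$-valued semicircular element with covariance $B\mapsto\mathbb E\,WBW$.

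For $e=\{i,j\}$, with $i=j$ allowed, let $W_e$ be the part of $W$ in the blocks $(i,j)$ and $(j,i)$. A superscript $e$ means that the entry $\xi_e$ is set to zero, and $\mathbb E_e$ is expectation over $\xi_e$. We repeatedly use
$$G-G^e=GW_eG^e=G^eW_eG \tag{3.1}$$
and the Efron–Stein inequality $\operatorname{Var}Y\le\sum_e\mathbb E|Y-Y^e|^2$.

**Lemma 3.** *Let $K$ and the $\alpha_s$ be Hermitian, let $z\notin\mathbb R$, and let $G,M$ belong to the pencil $K+z-W$. For deterministic $B$,*
$$\|\operatorname{Tr}B(G-M)\|_{L^2}\le C(1+|\Im z|^{-1})^{C_0}\,\nu\|B\|_{\rm HS}.$$
*Here $C_0$ is absolute, and $C$ depends only on $m,k$ and upper bounds for $\|\alpha_s\|$, $\mathbb E|\xi_{12}|^4$ and $\mathbb E|\xi_{11}|^2$.*

*Proof.* Assume $\Im z>0$. In this proof $\lesssim$ and $O(\cdot)$ hide factors $C(1+|\Im z|^{-1})^{C_0}$. Note that $\|G\|,\|G^e\|\le1/\Im z$.

*Decoupling.* Choose $C_1$ with $\mathbb P(|\xi_e|\le C_1)\ge\frac12$ for all $e$. Any $Y\ge0$ independent of $\xi_e$ satisfies $\mathbb EY\le2\mathbb E[Y1_{|\xi_e|\le C_1}]$.

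Let $T$ be $G$, $GB$ or $GBG$. On $\{|\xi_e|\le C_1\}$, the identities $G^e=(1-G^eW_e)G=G(1-W_eG^e)$ give
$$|T^e_{aa'}-T_{aa'}|\lesssim\nu\sum_{l,l'\in e}|T_{ll'}|\qquad(a,a'\in e).$$
Therefore, with $e=\{i,j\}$,
$$\sum_{i,j}\mathbb E\big(|T^e_{ij}|^2+\nu^2|T^e_{ii}|^2\big)\lesssim\mathbb E\|T\|_{\rm HS}^2. \tag{3.2}$$
In the same way, for $e=\{i\}$ the $i$-th block rows satisfy $\mathbb E\|(G^eB)_{i\bullet}\|_{\rm HS}^2\lesssim\mathbb E\|(GB)_{i\bullet}\|_{\rm HS}^2$.

*Variance.* Take $T=GBG$. For $i\ne j$, we have $\operatorname{Tr}B(G-G^e)=\operatorname{Tr}T^e(W_e+W_eGW_e)$, so
$$|\operatorname{Tr}B(G-G^e)|\lesssim\nu|\xi_e|\big(|T^e_{ij}|+|T^e_{ji}|\big)+\nu^2|\xi_e|^2\sum_{a,a'\in e}|T^e_{aa'}|.$$
For $e=\{i\}$, the left side equals $|\operatorname{Tr}W_eG^eBG|\lesssim\nu|\xi_e|\,\|(G^eB)_{i\bullet}\|_{\rm HS}$. Independence, decoupling and Efron–Stein give
$$\operatorname{Var}\operatorname{Tr}BG\lesssim\nu^2\|B\|_{\rm HS}^2. \tag{3.3}$$

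*Mean.* Put $Y=GB$ and
$$D_{ij}=\operatorname{Tr}\big(w_{ij}Y_{ji}-\nu\,\eta(G_{jj})Y_{ii}\big),$$
so that $\operatorname{Tr}B(W-\mathcal S[G])G=\nu\sum_{i,j}D_{ij}$. For $i\ne j$ let $g_{ij}=|G^e_{ij}|+|G^e_{ji}|+\nu$. We claim that
$$\mathbb E_eD_{ij}=\operatorname{Tr}\Big[\big(\nu\tilde\eta(G^e_{ji})+\nu^2\kappa_{ij}(G^e_{jj},G^e_{ii})\big)Y^e_{ji}\Big]+O\big(\nu^2g_{ij}(|Y^e_{ii}|+|Y^e_{ji}|)\big). \tag{3.4}$$

To prove this, insert into $w_{ij}Y_{ji}$ the expansion
$$Y=Y^e+G^eW_eY^e+(G^eW_e)^2Y^e+(G^eW_e)^2GW_eY^e .$$
After applying $\mathbb E_e$, the four terms contribute as follows.

- The first gives zero.
- The second gives $\nu\eta(G^e_{jj})Y^e_{ii}+\nu\tilde\eta(G^e_{ji})Y^e_{ji}$.
- The third gives four products. One is the $\kappa_{ij}$ term. Each of the others contains $G^e_{ij}$ or $G^e_{ji}$, and is within the stated error.
- The fourth gives $O(\nu^3(|Y^e_{ii}|+|Y^e_{ji}|))$, by the fourth moment assumption.

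Since terms linear in $\xi_e$ have mean zero, we also have
$$\mathbb E_e[\eta(G_{jj})Y_{ii}]=\eta(G^e_{jj})Y^e_{ii}+O\big(\nu^2(|Y^e_{ii}|+|Y^e_{ji}|)\big).$$
This proves (3.4). Of $G$ and $G^e$, it uses only (3.1) and their norm bounds.

In particular, $|\mathbb E_eD_{ij}|\lesssim\nu g_{ij}(|Y^e_{ji}|+\nu|Y^e_{ii}|)$. On the diagonal, one use of (3.1) gives $|\mathbb E_eD_{ii}|\lesssim\nu|Y^e_{ii}|$, using two moments. By (3.2), $\sum\mathbb Eg_{ij}^2\lesssim N$. Cauchy–Schwarz and (3.2) now give $\sum_{i,j}|\mathbb ED_{ij}|\lesssim\|B\|_{\rm HS}$. Hence
$$\|\mathbb E[(W-\mathcal S[G])G]\|_{\rm HS}\lesssim\nu .$$
By (3.3), $\|\langle G-\mathbb EG\rangle\|_{L^2}\lesssim\nu^2$. So the same bound holds with $\mathcal S[\mathbb EG]$ in place of $\mathcal S[G]$.

*Stability.* Put $\widehat M=(K+z-\mathcal S[\mathbb EG])^{-1}$. It has negative imaginary part and norm at most $1/\Im z$. Since $G-\widehat M=\widehat M(W-\mathcal S[\mathbb EG])G$, we get $\|\mathbb EG-\widehat M\|_{\rm HS}\lesssim\nu$. Thus $\mathcal D=\mathcal S[\widehat M-\mathbb EG]$ satisfies $\|\mathcal D\|\lesssim\nu^2$, and
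$$\widehat M^{-1}=K+z+\mathcal D-\mathcal S[\widehat M].$$

If $\|\mathcal D\|\le\Im z/2$, then (F2) gives $\widehat M=\mathsf E(K+z+\mathcal D-\mathbf W)^{-1}$, so $\|\widehat M-M\|\le2\|\mathcal D\|/(\Im z)^2$. Otherwise $\|\widehat M-M\|\le2/\Im z\le4\|\mathcal D\|/(\Im z)^2$. In both cases $\|\widehat M-M\|_{\rm HS}\lesssim\nu$. Together with (3.3), this proves the lemma. ∎

**Lemma 4.** *For every $\varepsilon>0$ there is a tuple $X'$ with bounded entries $\xi'_{ij}$ such that $(X,X')$ is a Wigner tuple and*
$$\|\xi_{12}-\xi_{12}'\|_{L^4}+\|\xi_{11}-\xi'_{11}\|_{L^2}\le\varepsilon .$$
*Consequently $\|\mathbf X_s-\mathbf X_s'\|\le2\varepsilon$, and w.h.p. $\|X_s-X_s'\|\le3\varepsilon$.*

*Proof.* Bounded functions of $\xi_{12}$ form a dense linear subspace of the $L^4$ functions of $\xi_{12}$. They are therefore dense in every closed subspace of finite codimension.

First approximate each coordinate of $\Re\xi_{12}$ by a bounded function orthogonal to $1$ and to $\Im\xi_{12}$. This defines $\Re\xi'_{12}$. Then approximate each coordinate of $\Im\xi_{12}$ by a bounded function orthogonal to $1$, $\Re\xi_{12}$ and $\Re\xi_{12}'$. Use the same functions for all $i<j$. On the diagonal, truncate and centre. The norm bounds follow from the semicircle law and (F1). ∎

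**Proposition 5.** *Let $H$ be a regular pencil with $\|\mathbf G\|\le\Gamma$.*

1. *$M^{-1}=K-\mathcal S[M]$.*
2. *W.h.p. $H$ is invertible and $\|G\|\le20\Gamma$.*
3. *Suppose $\Gamma'$ bounds $\|K\|$, $\|\alpha_s\|$, $\|\mathbf G\|$, $\mathbb E|\xi_{12}|^4$ and $\mathbb E|\xi_{11}|^2$. If $\|G\|,\|X_s\|\le\Gamma'$ on an event $\Omega$, then for deterministic $B$,*
$$\|1_\Omega\operatorname{Tr}B(G-M)\|_{L^2}\le C(m,k,\Gamma')\,\nu\|B\|_{\rm HS}.$$

*Proof.* Replacing $H$ by $\begin{pmatrix}0&H\\H^*&0\end{pmatrix}$, we may assume that $K$ and the $\alpha_s$ are Hermitian.

(1) Apply (F2) with $\Lambda=K+z$ and let $z\to0$.

(2) Suppose first that the entries are bounded. Direct computation gives $\mathbb E\,WBW=\mathcal S[B]+\mathcal R[B]$, with $|\mathcal R[B]_{ij}|\le C\nu^2|B_{ji}|$. Hence
$$\|\mathcal R[B]\|\le C\nu^2\|B\|_{\rm HS}\le C\nu\|B\|.$$
For large $N$ and $|z|<1/(4\Gamma)$, the map
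$$B\longmapsto\mathsf E(\mathbf H+z-\mathcal R[B])^{-1}$$
is therefore a contraction of the ball $\|B\|\le2\Gamma$. Its fixed point $B(z)$ is analytic in $z$.

If also $\Im z>1/(8\Gamma)$, then $\Im(K+z-\mathcal R[B])>0$. By (F2), $\Im B<0$ and $B^{-1}=K+z-(\mathcal S+\mathcal R)[B]$. By uniqueness in (F2), $B(z)$ is the conditional expectation of $(K+z-W_{\rm free})^{-1}$. The same holds for $\Im z<-1/(8\Gamma)$, and then for all nonreal $z$ in the disc by the identity theorem.

So the Stieltjes transform of $K-W_{\rm free}$ extends analytically across $(-1/(4\Gamma),1/(4\Gamma))$. As the trace is faithful, this interval contains no spectrum. By (F3), $\|G\|\le5\Gamma$ w.h.p.

For general entries, apply Lemma 4 with a small fixed $\varepsilon$. The pencil $H'$ built from $X'$ has $\|\mathbf G'\|\le2\Gamma$. Thus w.h.p. $\|G'\|\le10\Gamma$, and then $\|G\|\le20\Gamma$.

(3) Choose $f\in C_c^\infty(\mathbb R)$, depending only on $k$ and $\Gamma'$, such that $f(t)=1/t$ on the spectrum of $\mathbf H$ and, on $\Omega$, on that of $H$. Take a compactly supported almost analytic extension $\tilde f$ with $|\bar\partial\tilde f(z)|\le C|\Im z|^{C_0}$. The Helffer–Sjöstrand formula
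$$f(H)=\frac1\pi\int\bar\partial\tilde f(z)\,(H-z)^{-1}d^2z$$
holds for $H$ and for $\mathbf H$. Lemma 3 and Minkowski's inequality finish the proof. ∎

We also need products of two inverses.

**Corollary 6.** *Let $H_1,H_2$ be regular pencils in a common Wigner tuple. Let $u,v$ and $\Sigma\in M_m$ be bounded and deterministic. Put $\eta_{12}(a)=\mathbb E\,w^{(1)}_{12}aw^{(2)}_{21}$. Then, omitting factors $\otimes I_N$,*
$$u(G_1-M_1)\Sigma(G_2-M_2)v=uM_1\,\eta_{12}\big((\mathrm{id}\otimes\phi)(\mathbf G_1\Sigma\mathbf G_2)\big)\,M_2v+o_{\mathbb P}(1).$$

*Proof.* The pencil $\begin{pmatrix}H_1&-\Sigma\\0&H_2\end{pmatrix}$ is regular, and its inverse has upper right corner $G_1\Sigma G_2$. Put $\widetilde M=\mathsf E\,\mathbf G_1\Sigma\mathbf G_2$. By parts 2 and 3 of Proposition 5, the left side is $u(\widetilde M-M_1\Sigma M_2)v+o_{\mathbb P}(1)$. By part 1, $\widetilde M=M_1(\Sigma+\eta_{12}\langle\widetilde M\rangle)M_2$. ∎

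## 4. Proof of Theorem 1

### 4.1. Reduction to bounded entries and bounded inverses

Proposition 5 shows that $F$ is tight. Independence and Cauchy–Schwarz give
$$\begin{aligned}\|L\|_{L^2}&\le C|p||q|\big(\|\xi_{12}\|_{L^2}+\|\xi_{11}\|_{L^2}\big),&\|Q\|_{L^2}&\le C|p||q|\,\|M\|\,\|\xi_{12}\|_{L^4}^2,\\ |b|&\le C|p||q|\,\|M\|^2\|\xi_{12}\|_{L^3}^3,&\|Z\|_{L^2}&\le C|p||q|\,\|\mathbf G\|\,\|\xi_{12}\|_{L^2}^2 .\end{aligned} \tag{4.1}$$
So $\widehat F$ is tight too.

Both $F$ and $\widehat F$ are linear in $u$ and additive under direct sums of triples. It therefore suffices to compare $\mathbb Ee^{2\mathrm i\Re F}$ and $\mathbb Ee^{2\mathrm i\Re\widehat F}$ for one triple. Now $2\Re F$ and $2\Re\widehat F$ are the variables attached to the triple
$$\left(\begin{pmatrix}0&H\\H^*&0\end{pmatrix},\ (v^*,u),\ \begin{pmatrix}v\\u^*\end{pmatrix}\right),$$
whose array is $\mathbf h+\mathbf h^\dagger$. Thus we may assume that the coefficients are Hermitian and $u=v^*$. We must prove
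$$\mathbb Ee^{\mathrm iF}-e^{\mathrm ib-\sigma^2/2}\,\mathbb Ee^{\mathrm i(L+Q)}\to0,\qquad\sigma^2=\mathcal V(\mathbf h-\mathbf d,\mathbf h-\mathbf d). \tag{4.2}$$

Take $X'$ from Lemma 4, and put $H_\pm=K\pm\mathrm i\varepsilon-W'$. For small $\varepsilon$, the inverses $\mathbf G_\pm$, and w.h.p. $G_\pm$, are bounded independently of $\varepsilon$. Let $F_\varepsilon$ belong to the direct sum of the two triples $(H_\pm,\frac12v^*,v)$.

Put $X''=(X-X')/\varepsilon$. Then
$$G-G_\pm=\varepsilon\,G(W''\pm\mathrm i)G_\pm ,$$
and the same identity holds in the free model. The product $G(W''\pm\mathrm i)G_\pm$ is the upper right corner of the inverse of
$$\begin{pmatrix}H&-(W''\pm\mathrm i)\\0&H_\pm\end{pmatrix}.$$
This is a pencil in the Wigner tuple $(X,X',X'')$. It satisfies the hypotheses of Proposition 5(3) with $\Gamma'$ independent of $\varepsilon$, on events $\Omega$ of probability tending to one. Therefore
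$$\|1_\Omega(F-F_\varepsilon)\|_{L^2}\le C\varepsilon .$$

Passing to the new triple changes $p,q,M,\mathbf G$ in each summand by $O(\varepsilon)$, and changes the entries by $O(\varepsilon)$ in the norms used in (4.1). By multilinearity and the same estimates, $L$ and $Q$ change by $O(\varepsilon)$ in $L^2$, while $b$ and $\sigma^2$ change by $O(\varepsilon)$.

We let $N\to\infty$ first and $\varepsilon\to0$ afterwards. So it remains to prove (4.2) for the new triple with $\varepsilon$ fixed. Dropping $\varepsilon$ from the notation, we may now assume that:

- the entries $\xi_{ij}$ are bounded;
- $\|G\|,\|G^e\|\le C$ surely, and the bound of Lemma 3 holds;
- $F,L,Q,b$ are real for all values of the entries, and $\mathbf h=\mathbf h^\dagger$.

### 4.2. Moment bounds

Put $x=uG$, $y=Gv$, $\hat x=x-p$ and $\hat y=y-q$.

Let $Y=u(G-M)v$. From $G-G^e=GW_eG-GW_eG^eW_eG$ we get
$$|Y-Y^e|\le C\nu(|x_i||y_j|+|x_j||y_i|)+C\nu^2(|x_i|+|x_j|)(|y_i|+|y_j|).$$
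Hence $\sum_e|Y-Y^e|^2\le C\nu^2$ surely. Efron–Stein applied to $|Y|^n$ gives
$$\mathbb E|Y|^{2n}\le(\mathbb E|Y|^n)^2+C_n\nu^2\,\mathbb E(|Y|+\nu)^{2n-2}.$$
Starting from Lemma 3, induction gives $\|Y\|_{L^n}\le C_n\nu$ for every $n$. This is uniform over all deterministic vectors $u,v$ of bounded length.

For the rest of this section, $O(a)$ denotes a quantity whose $L^n$ norm is at most $C_na$ for every $n$, uniformly in the indices. Put
$$\mu_i=|p_i|+|q_i|+\nu,\qquad\gamma_{ij}=|M_{ij}|+|M_{ji}|+\nu .$$
Then $\nu\le\mu_i\le C$, $\sum_i\mu_i^2\le C$, $\sum_i\mu_i\le C/\nu$, and $\sum_j\gamma_{ij}\le C/\nu$. Therefore each of
$$\nu\mu_i^2\mu_j^2,\qquad\nu^2\mu_i\mu_j(\mu_i+\mu_j),\qquad\nu^2\gamma_{ij}(\mu_i^2+\mu_j^2)$$
has sum $O(\nu)$ over $(i,j)$. We call errors of these sizes *negligible*.

With or without superscripts $e$, we have
$$\hat x_i,\ \hat y_i,\ G_{ij}-M_{ij}=O(\nu),\qquad x_i,\ y_i=O(\mu_i).$$
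For $e=\{i,j\}$ with $i\ne j$, (3.1) gives
$$\begin{aligned}y_j-y_j^e&=\nu M_{jj}w_{ji}q_i+O(\nu\mu_j),&\mathbb E_e(y_j-y_j^e)&=O(\nu^2),\\x_j-x_j^e&=\nu p_iw_{ij}M_{jj}+O(\nu\mu_j),&\mathbb E_e(x_j-x_j^e)&=O(\nu^2).\end{aligned} \tag{4.3}$$

Set
$$T=L+Q,\qquad R=F-T-b,\qquad\Psi=e^{\mathrm i(tR+T)},\qquad0\le t\le1 .$$
We shall prove, uniformly in $t$, that
$$\mathbb E[R\Psi]=\mathrm it\sigma^2\,\mathbb E\Psi+o(1). \tag{4.4}$$
Then $\frac d{dt}\mathbb E\Psi=-t\sigma^2\mathbb E\Psi+o(1)$, and integration from $0$ to $1$ gives (4.2).

We first record how $R$ depends on one entry. We have $F-F^e=\sqrt N\,x^e(W_e+W_eGW_e)y^e$. For $i\ne j$, the quadratic part equals $Q-Q^e+O(\nu\mu_i\mu_j)$. Subtracting $L-L^e$ from the linear part gives
$$R-R^e=\delta_e+\delta_e'+O(\nu\mu_i\mu_j), \tag{4.5}$$
where
$$\delta_e=p_iw_{ij}\hat y_j^e+\hat x^e_jw_{ji}q_i,\qquad\delta'_e=\hat x_i^ew_{ij}y_j^e+x_j^ew_{ji}\hat y_i^e .$$
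Also, $T_e=T-T^e$ is a function of $\xi_e$ alone and is $O(\mu_i\mu_j)$. Hence
$$\Psi-\Psi^e=O(\mu_i\mu_j). \tag{4.6}$$
This holds for $i=j$ too, since then $F-F^e=x_iw_{ii}y_i^e$.

### 4.3. The shift

By Proposition 5(1), $G-M=M(W-\mathcal S[M])G$. By Lemma 3, $\|\langle G-M\rangle\|_{L^2}\le C\nu^2$. Thus, up to an error of $L^2$ norm at most $C\nu$,
$$F=\sum_{i,j}D_{ij},\qquad D_{ij}=p_iw_{ij}y_j-\nu p_i\eta(G_{jj})y_i . \tag{4.7}$$
These are the variables $D_{ij}$ of Lemma 3 with $B=vp$. We claim that
$$\sum_{i\ne j}\mathbb E_eD_{ij}=b+O(\nu). \tag{4.8}$$

By (3.1), $G^e_{ji}=G_{ji}-\nu M_{jj}w_{ji}M_{ii}+O(\nu\gamma_{ij})$. Inserting this and (4.3) in (3.4) shows that, up to negligible errors,
$$\mathbb E_eD_{ij}=\nu p_i\tilde\eta(G_{ji})y_j-\nu^2p_i\tilde\eta(M_{jj}w_{ji}M_{ii})y_j+\nu^2p_i\kappa_{ij}(M_{jj},M_{ii})y_j .$$
We sum the three terms over $i\ne j$.

- The block matrix $(\tilde\eta(G_{ji}))_{i,j}$ has bounded norm, because each of its $m^2$ components of size $N\times N$ is a fixed linear combination of transposed components of $G$. Its diagonal part is bounded too. So the first sum is $O(\nu)$.
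- For fixed $j$, the sum $\sum_{i\ne j}p_i\tilde\eta(M_{jj}w_{ji}M_{ii})$ is $O(1)$ by Hoeffding's inequality. So the second sum is $O(\nu^2\sum_j\mu_j)=O(\nu)$.
- The third sum is $u'y$ for a deterministic row vector $u'$ whose blocks are $O(\nu)$. Since $u'$ is bounded, this equals $u'q+O(\nu)=b+O(\nu)$.

This proves (4.8).

Let $L_{ij},Q_{ij}$ be the summands of $L,Q$. For $i\ne j$, (4.3) gives
$$D_{ij}-L_{ij}-Q_{ij}=p_iw_{ij}\hat y_j^e+\epsilon_{ij},\qquad\epsilon_{ij}=O(\nu\mu_i\mu_j),$$
and $\mathbb E_e\epsilon_{ij}=\mathbb E_eD_{ij}$. Moreover,
$$\mathbb E[\epsilon_{ij}\Psi]=\mathbb E[(\mathbb E_eD_{ij})\Psi]+\mathbb E[(\epsilon_{ij}-\mathbb E_e\epsilon_{ij})(\Psi-\Psi^e)],$$
and the last term is negligible by (4.6).

On the diagonal, $D_{ii}-L_{ii}=p_iw_{ii}\hat y^e_i+O(\nu\mu_i^2)$. Since $\mathbb E[p_iw_{ii}\hat y_i^e\Psi^e]=0$, (4.6) gives $\mathbb E[(D_{ii}-L_{ii})\Psi]=O(\nu\mu_i^2)$.

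Combining these facts with (4.7) and (4.8), we obtain
$$\mathbb E[R\Psi]=\sum_{i\ne j}\mathbb E\big[p_iw_{ij}\hat y_j^e(\Psi-\Psi^e)\big]+O(\nu).$$
By (4.5) and Taylor's formula,
$$\Psi-\Psi^e=\mathrm i\Psi^e(T_e+t\delta_e'+t\delta_e)+O(\nu\mu_i\mu_j+\mu_i^2\mu_j^2).$$
The error is negligible after multiplication by $p_iw_{ij}\hat y_j^e=O(\nu\mu_i)$. Therefore
$$\mathbb E[R\Psi]=\mathrm i\sum_{i\ne j}\mathbb E\big[\Psi^e\,p_iw_{ij}\hat y_j^e\,(T_e+t\delta'_e+t\delta_e)\big]+O(\nu). \tag{4.9}$$

### 4.4. The three terms of (4.9)

**The term with $T_e$.** Put $m_{ij}=\mathbb E[w_{ij}T_e]=O(\mu_i\mu_j)$. The summand is $\mathbb E[\Psi^ep_im_{ij}\hat y_j^e]$. First replace $\hat y_j^e$ by $\hat y_j$, using $\mathbb E_e(y_j-y_j^e)=O(\nu^2)$. Then replace $\Psi^e$ by $\Psi$. Both errors are negligible.

The resulting sum is $\mathbb E[\Psi u''\hat y]$, where $u_j''=\sum_{i\ne j}p_im_{ij}=O(\mu_j)$. As $u''$ is deterministic and bounded, this is $O(\nu)$.

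**The term with $\delta_e'$.** The quantity $\mathbb E_e[p_iw_{ij}\hat y_j^e\delta'_e]$ is a finite linear combination, with coefficients independent of $(i,j)$, of products of one coordinate from each vector in
$$(p_i,\hat x_i^e,\hat y_j^e,y_j^e)\quad\text{or}\quad(p_i,\hat y_i^e,\hat y_j^e,x_j^e).$$
By (4.3), removing one superscript changes that vector by $O(\nu(\mu_i+\mu_j))$. So removing all superscripts, including that of $\Psi$, costs $O(\nu^2\mu_i\mu_j(\mu_i+\mu_j))$, which is negligible. Adding the terms $i=j$ costs $O(\nu^2)$ in total.

Each double sum now factorizes. The sum over $j$ is bounded. The sum over $i$ pairs $\hat x$ or $\hat y$ with a bounded deterministic vector, so it is $O(\nu)$. This term therefore contributes $O(\nu)$.

**The term with $\delta_e$.** For a row $\mathsf x$ and a column $\mathsf y$ in $\mathbb C^m$, define the quadratic form
$$\Upsilon_i(\mathsf x,\mathsf y)=\sum_{s,s'}(p_i\alpha_s\mathsf y)\big(c_{ss'}\,\mathsf x\alpha_{s'}q_i+\tau_{ss'}\,p_i\alpha_{s'}\mathsf y\big).$$
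Its coefficients are $O(\mu_i^2)$, and $\mathbb E_e[p_iw_{ij}\hat y_j^e\delta_e]=\Upsilon_i(\hat x_j^e,\hat y_j^e)$.

Here removing the superscripts produces a correction. By (4.3),
$$\mathbb E_e\Upsilon_i(\hat x_j,\hat y_j)=\Upsilon_i(\hat x_j^e,\hat y_j^e)+\nu^2a_{ij}+O(\nu^2\mu_i^2\mu_j),$$
where $a_{ij}=\mathbb E\,\Upsilon_i(p_iw_{12}M_{jj},M_{jj}w_{21}q_i)$. The error is negligible, as is that of then replacing $\Psi^e$ by $\Psi$. Adding the terms $i=j$, we get
$$\mathbb E[R\Psi]=\mathrm it\,\mathbb E\Big[\Psi\sum_{i,j}\big(\Upsilon_i(\hat x_j,\hat y_j)-\nu^2a_{ij}\big)\Big]+O(\nu). \tag{4.10}$$

The $j$-th diagonal entry of $\mathbf d_{ii}^{ss'}$ is $p_i\alpha_sM_{jj}\alpha_{s'}q_i$. Expanding $a_{ij}$ therefore gives
$$\nu^2\sum_{i,j}a_{ij}=\mathcal V(\mathbf d,\mathbf d).$$
Next, $\sum_{i,j}\Upsilon_i(\hat x_j,\hat y_j)=\hat x\Sigma_1\hat y+\hat y^T\Sigma_2\hat y$, with the bounded matrices
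$$\Sigma_1=\sum_{i,s,s'}c_{ss'}\,\alpha_{s'}q_ip_i\alpha_s,\qquad\Sigma_2=\sum_{i,s,s'}\tau_{ss'}\,\alpha_s^Tp_i^Tp_i\alpha_{s'} .$$

Corollary 6 for $(H,H)$ shows that $\hat x\Sigma_1\hat y$ equals the first sum in $\mathcal V(\mathbf h,\mathbf h)$, up to $o_{\mathbb P}(1)$. Now apply it to $(H^T,H)$ in the tuple $(X,X^T)$. The free inverse of $H^T$ is $\mathbf G^\top$, where $\top$ also transposes $M_m$, and $\eta_{12}(a)=\sum\tau_{ss'}\alpha_s^Ta\alpha_{s'}$. So $\hat y^T\Sigma_2\hat y$ equals the second sum in $\mathcal V(\mathbf h,\mathbf h)$, up to $o_{\mathbb P}(1)$. Both variables are bounded, so these errors tend to zero in $L^1$.

Finally, $\mathcal V(\mathbf h,\mathbf d)=\mathcal V(\mathbf d,\mathbf d)$, because $\operatorname{diag}\circ\,\mathsf E$ is the conditional expectation onto the diagonal matrices. Thus $\mathcal V(\mathbf h,\mathbf h)-\mathcal V(\mathbf d,\mathbf d)=\sigma^2$, and (4.10) gives (4.4). Theorem 1 is proved. ∎

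## 5. Proof of Theorem 2

### 5.1. Uniform bounds

By Neumann series, there are fixed concentric discs $\mathbb D\Subset\mathbb D_1\Subset\mathbb D_2$ such that the first bound in (H) holds on $\overline{\mathbb D}_2$, and the second on a fixed neighbourhood of $\overline{\mathbb D}_2\setminus\mathbb D$. By (2.3), $H(z)$ is regular uniformly on $\overline{\mathbb D}_2$.

Apply Proposition 5(2) on a fixed fine net, and use (F1). This gives events $\Omega$, with $\mathbb P(\Omega)\to1$, on which $\|X_s\|$ and $\sup_{\overline{\mathbb D}_2}\|G(z)\|$ are bounded. Proposition 5(3) and Cauchy's formula then give, for bounded deterministic $u,v$,
$$\Big\|1_\Omega\sup_{z\in\overline{\mathbb D}_1}\big(|u\mathcal F(z)v|+|u\mathcal F'(z)v|\big)\Big\|_{L^2}\le C. \tag{5.1}$$

### 5.2. The deterministic determinant

Write $\Delta=UV$, where $U,V$ are bounded and the inner dimension is fixed. Put $\Theta(z)=\det(1-VM(z)U)$, and let $\mathbf G^\sharp=(\mathbf H-\iota\Delta\iota^*)^{-1}$.

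By the Woodbury identity, $\mathbf G^\sharp(z)$ exists at $z\in\mathbb D_2$ exactly when $\Theta(z)\ne0$. In that case
$$\mathbf G^\sharp-\mathbf G=\mathbf G\iota U(1-VMU)^{-1}V\iota^*\mathbf G,$$
$$\iota^*\mathbf G^\sharp\iota=M^\sharp,\qquad(1-VMU)^{-1}=1+VM^\sharp U .$$
Since $M'=-\iota^*\mathbf Ge_{11}\mathbf G\iota$, we obtain
$$\frac{\Theta'}{\Theta}=-\operatorname{Tr}\big[(1+VM^\sharp U)VM'U\big]=\operatorname{Tr}\big[e_{11}(\mathbf G^\sharp-\mathbf G)\big]=\operatorname{Tr}\big[(z-\mathbf P^\sharp)^{-1}-(z-\mathbf P)^{-1}\big].$$

Integrating around each zero shows that its order equals the algebraic multiplicity of that eigenvalue of $\mathbf P^\sharp$. Hence $\Theta(z)/\det(z-J)$ is analytic and nonvanishing on $\mathbb D_2$. The second expression for $\Theta'/\Theta$ is bounded on $\partial\mathbb D$, so $r$ is bounded.

The same computation shows that, on $\Omega$, the eigenvalues of $P_N$ in $\mathbb D$ are the zeros of $\det(1-VGU)$, with multiplicity.

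The function $(z-\mathbf P^\sharp)^{-1}-\psi(z-J)^{-1}\psi^*\mathbf\Pi$ is analytic on $\mathbb D_2$. By (2.3),
$$M^\sharp(z)=\mathsf q(z-J)^{-1}\mathsf p+\text{an analytic function}. \tag{5.2}$$
The matrices $\mathsf p,\mathsf q$ are bounded. Also, $(z-J)^{-1}=\psi^*(z-\mathbf P^\sharp)^{-1}\psi$ is bounded near $\overline{\mathbb D}_2\setminus\mathbb D$. By the maximum principle, the analytic term in (5.2) is bounded. Therefore
$$(1-VMU)^{-1}=V\mathsf q(z-J)^{-1}\mathsf pU+R(z),$$
with $R$ analytic and bounded on $\mathbb D_2$.

### 5.3. Proof of (a)

Put $f(z)=V\mathcal F(z)U$, so that $1-VGU=1-VMU-\nu f$. By (5.1), $\sup_{\overline{\mathbb D}_1}\|f\|=O_{\mathbb P}(1)$. Using $\det(1-BB')=\det(1-B'B)$, we get w.h.p.
$$\det(1-VGU)=\frac{\Theta(z)}{\det(z-J)}\,\det(1-\nu Rf)\,\det\big(z-J-\nu\mathcal E(z)\big),$$
where, uniformly on $\overline{\mathbb D}_1$,
$$\mathcal E=\mathsf pUf(1-\nu Rf)^{-1}V\mathsf q=\mathsf p\Delta\mathcal F\Delta\mathsf q+O_{\mathbb P}(\nu).$$
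The first two factors do not vanish.

Consider the equation
$$\widehat J=J+\frac\nu{2\pi\mathrm i}\int_{\partial\mathbb D_1}\mathcal E(z')(z'-\widehat J)^{-1}dz'. \tag{5.3}$$
W.h.p. its right side is a contraction of the ball of radius $N^{-1/4}$ about $J$. The solution satisfies $\widehat J-J=O_{\mathbb P}(\nu)$. Substituting this back gives $\widehat J=J+\nu\mathcal Z+O_{\mathbb P}(\nu^2)$. All eigenvalues of $\widehat J$ lie in $\mathbb D$, because $(z-J)^{-1}$ is bounded on $\partial\mathbb D$.

For $z\in\mathbb D$, Cauchy's formula and (5.3) give
$$z-J-\nu\mathcal E(z)=\Big[1-\frac\nu{2\pi\mathrm i}\int_{\partial\mathbb D_1}\frac{\mathcal E(z')}{z'-z}(z'-\widehat J)^{-1}dz'\Big](z-\widehat J).$$
The bracket is w.h.p. invertible throughout $\mathbb D$. So the zeros of $\det(1-VGU)$ in $\mathbb D$ are exactly the eigenvalues of $\widehat J$. This proves (a).

### 5.4. Proof of (b)

Now $\mathbf P^\sharp$ is self-adjoint and $\mathsf p=\mathsf q^*$. By Cauchy's formula,
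$$\mathcal Z_{aa'}=q^{(a)*}\Delta\mathcal F(\rho_{a'})\Delta q^{(a')}.$$
The derivative bound in (5.1) gives $(\mathcal Z-\mathcal Z')_{aa'}=(\rho_a-\rho_{a'})Y_{aa'}$ with $Y=O_{\mathbb P}(1)$. In other words, $\mathcal Z-\mathcal Z'=[J,Y]$. Hence
$$(1+\nu Y)\widehat J(1+\nu Y)^{-1}=J+\nu\mathcal Z'+O_{\mathbb P}(\nu^2).$$

By the Bauer–Fike theorem and continuity of eigenvalues, a perturbation of norm $\delta$ moves the eigenvalues of a Hermitian $r\times r$ matrix by at most $2r\delta$, for a suitable matching. The eigenvalues of $\widehat J$ are real by (a), so the ordered matching works.

Since $\det\mathcal T=\Theta/\det M$, the $\rho_a$ are the zeros of $\det\mathcal T$, with multiplicity. By (5.2), $\mathcal T^{-1}$ has a simple pole at each zero $\rho$, with residue
$$\mathsf R=\sum_{\rho_a=\rho}q^{(a)}q^{(a)*}.$$
At a simple pole, the local Smith form shows that $\operatorname{ran}\mathsf R=\ker\mathcal T(\rho)$, and that the dimension of this space is the order of the zero of $\det\mathcal T$. So these $q^{(a)}$ form a basis of the kernel. Comparing coefficients in $\mathcal T^{-1}\mathcal T\mathcal T^{-1}=\mathcal T^{-1}$ gives $\mathsf R\mathcal T'(\rho)\mathsf R=\mathsf R$, which is the stated orthonormality.

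### 5.5. Proof of (c) and (d)

On $\partial\mathbb D$, the matrix $1-VGU$ has a bounded inverse w.h.p., so $G^\sharp=(H-\Delta)^{-1}$ exists. The resolvent identity gives
$$G^\sharp-M^\sharp=(1+M^\sharp\Delta)(G-M)(1+\Delta G^\sharp).$$
By (5.1), uniformly on $\partial\mathbb D$,
$$VG^\sharp v=(1-VGU)^{-1}VGv=VM^\sharp v+O_{\mathbb P}(\nu),\qquad u(1+M^\sharp\Delta)\mathcal FU=O_{\mathbb P}(1).$$
Consequently,
$$\sqrt N\,u(G^\sharp-M^\sharp)v=u(1+M^\sharp\Delta)\mathcal F(1+\Delta M^\sharp)v+O_{\mathbb P}(\nu).$$
By (2.3), the upper left corners of $G^\sharp$ and $M^\sharp$ are $(z-P_N)^{-1}$ and $\iota^*(z-\mathbf P^\sharp)^{-1}\iota$. Integration proves (c).

For (d), Theorem 1 applies directly to the entries of $\mathcal Z'$. Every other quantity has the form $\oint u(z)\mathcal F(z)v(z)$, where $u(z),v(z)$ are deterministic, analytic and bounded on a fixed annulus around $\partial\mathbb D$.

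On that annulus, $1_\Omega u\mathcal Fv$ and $u\widehat{\mathcal F}v$ are analytic $L^2$-valued functions. They are bounded, by Proposition 5(3) and (4.1), and hence uniformly Lipschitz on $\partial\mathbb D$. Their integrals are therefore approximated in $L^2$ by Riemann sums, uniformly in $N$. Theorem 1 applies jointly to any finite collection of such sums and entries of $\mathcal Z'$. Letting the mesh tend to zero proves (d). ∎
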